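# Pólya's inequalities for Aharonov–Bohm operators with an arbitrary pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pólya's inequalities for the Dirichlet and magnetic Neumann eigenvalues of the Aharonov–Bohm operator on the disk, for every flux and every position of the pole, and sharpen both by a linear term with the best possible constant. This settles a problem left open by Filonov, Levitin, Polterovich and Sher, who treated the centred pole. We also show that the Dirichlet inequality holds on every bounded simply connected planar domain up to a polylogarithmic remainder, uniformly in the domain, the pole and the flux.

## §1. Introduction and main results

For $p\in\mathbb R^2$ and $\alpha\in\mathbb R$, the Aharonov–Bohm operator with pole $p$ and flux $\alpha$ is
$$
(-\mathrm i\nabla-\alpha\mathbf A_p)^2,\qquad \mathbf A_p(x)=|x-p|^{-2}(p_2-x_2,\ x_1-p_1).
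$$
On a bounded domain $\Omega$ it is defined by closing the form $\int_\Omega|(\nabla-\mathrm i\alpha\mathbf A_p)u|^2$. For the Dirichlet problem one starts from $C_c^\infty(\Omega\setminus\{p\})$. For the magnetic Neumann problem on a Lipschitz domain, one starts from the functions in $C^\infty(\overline\Omega)$ that vanish near $p$. Denote the eigenvalues by $\lambda_1^{\mathrm D}\le\lambda_2^{\mathrm D}\le\dots$ and $\lambda_1^{\mathrm N}\le\lambda_2^{\mathrm N}\le\dots$, and put
$$
\mathcal N_\Omega^{\mathrm D}(\lambda;p,\alpha)=\#\{n:\lambda_n^{\mathrm D}\le\lambda^2\},\qquad 
\mathcal N_\Omega^{\mathrm N}(\lambda;p,\alpha)=\#\{n:\lambda_n^{\mathrm N}\le\lambda^2\}.
$$
By gauge invariance and complex conjugation we may take $\alpha\in[0,\frac12]$.

For $\alpha=0$, Pólya's conjecture asserts that
$$
\mathcal N_\Omega^{\mathrm D}\le\frac{\operatorname{Area}(\Omega)\lambda^2}{4\pi}\le \mathcal N_\Omega^{\mathrm N}.\tag{1.1}
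$$
It was proved for the unit disk $\mathbb D$ in [FLPS1]. The recent preprints of Tang and Wang [TW1, TW2] establish it for all bounded simply connected domains, assumed Lipschitz in the Neumann case. Refinements for disks and annular sectors appear in [GMWZ, DS].

Frank and Hansson [FH] asked whether the first inequality in (1.1) survives an Aharonov–Bohm flux. Filonov, Levitin, Polterovich and Sher [FLPS2] proved both inequalities for the disk with the pole at its centre, the second one in the necessary range $\lambda^2\ge\lambda_1^{\mathrm N}$. Since then, Li [Li] has obtained the Dirichlet inequality for annuli with the pole in the hole, and Baur [Ba] has found an exact counting formula for the centred disk. In all these problems the variables separate. For an off-centre pole, [FLPS2, Remark 1.5] reports numerical evidence and leaves the question open, along with the question of other domains.

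Our first two results answer the question for the disk. Let $j_{\nu,k}$ and $j'_{\nu,k}$ be the $k$th positive zeros of $J_\nu$ and $J_\nu'$, and set
$$
c_{\mathrm D}:=\frac\pi4-\frac2\pi=0.14877\ldots,\qquad c_{\mathrm N}:=\frac1{j'_{1,1}}-\frac{j'_{1,1}}4=0.08283\ldots
$$

**Theorem 1.1.** *For every $p\in\mathbb D$ and $\alpha\in\mathbb R$,*
$$
\mathcal N_{\mathbb D}^{\mathrm D}(\lambda;p,\alpha)\le\frac{\lambda^2}4-c_{\mathrm D}\lambda\qquad\text{for all }\lambda\ge\sqrt{\lambda_1^{\mathrm D}}.
$$
*In particular, $\lambda_n^{\mathrm D}>4n$ for all $n\in\mathbb N$. The constant $c_{\mathrm D}$ cannot be increased.*

**Theorem 1.2.** *For every $p\in\mathbb D$ and $\alpha\in\mathbb R$,*
$$
\mathcal N_{\mathbb D}^{\mathrm N}(\lambda;p,\alpha)\ge\frac{\lambda^2}4+c_{\mathrm N}\lambda\qquad\text{for all }\lambda\ge\sqrt{\lambda_1^{\mathrm N}},
$$
*and $\lambda_{n+1}^{\mathrm N}<4n$ for all $n\in\mathbb N$. The constant $c_{\mathrm N}$ cannot be increased.*

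These theorems are proved in §2 and §3 by slitting the disk along a radius through the pole. For $\lambda<12$ we use published tables of Bessel zeros. The inequality $\lambda_n^{\mathrm D}>4n$ needs no numerical input.

Our third result requires no symmetry and no boundary regularity.

**Theorem 1.3.** *There is an absolute constant $C$ such that, for every bounded simply connected domain $\Omega\subset\mathbb R^2$ and all $p\in\mathbb R^2$, $\alpha\in\mathbb R$ and $\lambda>0$,*
$$
\mathcal N_\Omega^{\mathrm D}(\lambda;p,\alpha)\le W+C\log^{12}(2+W),\qquad W:=\frac{\operatorname{Area}(\Omega)\lambda^2}{4\pi}.
$$
*Consequently, $\operatorname{Area}(\Omega)\,\lambda_n^{\mathrm D}\ge4\pi\bigl(n-C\log^{12}(2+n)\bigr)$ for all $n\in\mathbb N$.*

For comparison, the boundary term in Weyl's law has order $\sqrt W$. Theorem 1.3 is proved in §4. We recast the boundary transport method of [TW1] so that it admits a weight, and then construct a weight that reproduces the flux outside a disk of polylogarithmic radius.

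**Remark 1.4.** The proofs of Theorems 1.1 and 1.2 apply unchanged to any finite number of poles on a common radius, with arbitrary fluxes.

**Remark 1.5.** We expect that the remainder in Theorem 1.3 can be dropped, but we have not proved this. The exponent $12$ has not been optimised. We do not treat the Neumann problem on general domains.

## §2. Proof of Theorem 1.1

Define
$$
\mathcal S^{\mathrm D}(\lambda):=\sum_{m\ge0}\#\{k:j_{m/2,k}\le\lambda\},\qquad 
\mathcal S^{\mathrm N}(\lambda):=\sum_{m\ge1}\#\{k:j'_{m/2,k}\le\lambda\}.
$$

**Lemma 2.1.** *For all $p\in\mathbb D$, $\alpha\in\mathbb R$ and $\lambda\ge0$,*
$$
\mathcal N^{\mathrm D}_{\mathbb D}(\lambda;p,\alpha)\le\mathcal S^{\mathrm D}(\lambda),\qquad \mathcal N^{\mathrm N}_{\mathbb D}(\lambda;p,\alpha)\ge\mathcal S^{\mathrm N}(\lambda).
$$

*Proof.* After a rotation, $p$ lies on the radius $\Sigma=[0,1]\times\{0\}$. On the sector $\mathbb D\setminus\Sigma=\{0<r<1,\ 0<\theta<2\pi\}$ we have $\mathbf A_p=\nabla\varphi$ with $\varphi$ real. The unitary map $u\mapsto\mathrm e^{-\mathrm i\alpha\varphi}u$ therefore turns the magnetic form into the Dirichlet integral.

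The image of the Dirichlet form domain is contained in the form domain of the Laplacian on the sector with the Dirichlet condition on the arc and the Neumann condition on both sides of $\Sigma$. The eigenfunctions of that problem are $J_{m/2}(j_{m/2,k}r)\cos\frac{m\theta}2$, $m\ge0$.

The image of the magnetic Neumann form domain contains the form domain of the problem with these two conditions interchanged. Its eigenfunctions are $J_{m/2}(j'_{m/2,k}r)\sin\frac{m\theta}2$, $m\ge1$. Both claims now follow from the variational principle. ∎

Let $G_\lambda(z)=\frac1\pi\bigl(\sqrt{\lambda^2-z^2}-z\arccos\frac z\lambda\bigr)$ for $0\le z\le\lambda$, and $G_\lambda(z)=0$ for $z>\lambda$. Then $\int_0^\lambda G_\lambda=\lambda^2/8$.

**Lemma 2.2** ([FLPS1, Proposition 3.1]). *For $\lambda>0$,*
$$
\#\{k:j_{\nu,k}\le\lambda\}\le\lfloor G_\lambda(\nu)+\tfrac14\rfloor\quad(\nu\ge0),\qquad 
\#\{k:j'_{\nu,k}\le\lambda\}\ge\lfloor G_\lambda(\nu)+\tfrac34\rfloor\quad(\nu>0).
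$$

We count the resulting lattice points row by row, using the inverse of $G_\lambda$, as is done in [Li]. Put $T=\lambda/\pi$, let $X:[0,T]\to[0,\lambda]$ be this inverse, and let $w=-X'$. Then
$$
\int_0^Tw\,\mathrm dy=\lambda,\qquad\int_0^Tyw\,\mathrm dy=\frac{\lambda^2}8.\tag{2.1}
$$
The parametrisation $X=\lambda\cos s$, $0<s\le\frac\pi2$, gives
$$
y=T(\sin s-s\cos s),\qquad w=\frac\pi s,\qquad -w'(y)=\frac{\pi}{Ts^3\sin s}.\tag{2.2}
$$
Thus $w$ and $|w'|$ are decreasing, and $w(T)=2$.

We always have $s^3\ge3y/T$. If $\lambda\ge11$ and $y\le\frac12$, then $y/T<\frac17$, so $s<\frac\pi4$ and $\sin s>0.9s$. Hence
$$
|w'(y)|\le\tfrac59\lambda^{1/3}y^{-4/3}\quad(0<y\le\tfrac12),\qquad w(\tfrac12)\le1.88\,\lambda^{1/3}\qquad\text{for }\lambda\ge11.\tag{2.3}
$$

Let $P$ be the continuous $1$-periodic function equal to $\frac{y^2}2-\frac y4$ on $[-\frac14,\frac34]$. It is non-positive on $[0,\frac12]$, where its integral is $-\frac1{96}$. It is non-negative on $[\frac12,1]$, where its integral is $\frac1{48}$. Almost everywhere,
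$$
\lfloor y+\tfrac14\rfloor=y-\tfrac14-P'(y),\qquad\lfloor y+\tfrac34\rfloor=y+\tfrac14+P'(-y).\tag{2.4}
$$

**Proposition 2.3.** *We have $\mathcal S^{\mathrm D}(\lambda)<\lambda^2/4$ for all $\lambda>0$, and $\mathcal S^{\mathrm D}(\lambda)<\lambda^2/4-c_{\mathrm D}\lambda$ for all $\lambda\ge11$.*

*Proof.* Write $T=\ell+\tau$ with $\ell\in\mathbb Z$ and $-\frac14\le\tau<\frac34$. By Lemma 2.2,
$$
\mathcal S^{\mathrm D}(\lambda)\le\sum_{k=1}^\ell\bigl(\lfloor2X(k-\tfrac14)\rfloor+1\bigr)\le\ell+2\int_0^T\lfloor y+\tfrac14\rfloor w\,\mathrm dy .
$$
Insert (2.4), use (2.1) and integrate by parts. Since $\ell-4P(T)=T-2\tau^2$, we get
$$
\mathcal S^{\mathrm D}(\lambda)\le\frac{\lambda^2}4-\Bigl(\frac12-\frac1\pi\Bigr)\lambda-2\int_0^TP\,|w'|\,\mathrm dy.\tag{2.5}
$$
The first claim follows because $P(y)>-y/4$ for $y>0$ and $\int_0^Ty|w'|\,\mathrm dy=\lambda-2T$.

Now let $\lambda\ge11$. We have $\int_{1/2}^yP\ge0$ for all $y\ge\frac12$, and $|w'|$ decreases. Therefore $\int_{1/2}^TP|w'|\ge0$, and (2.3) gives
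$$
-2\int_0^TP|w'|\,\mathrm dy\le\frac59\lambda^{1/3}\int_0^{1/2}\Bigl(\frac y2-y^2\Bigr)y^{-4/3}\,\mathrm dy=2^{-8/3}\lambda^{1/3}<0.032\,\lambda.
$$
As $\frac12-\frac1\pi-c_{\mathrm D}>0.032$, the second claim follows from (2.5). ∎

*Proof of Theorem 1.1.* Let $x_1\le x_2\le\dots$ be the zeros counted by $\mathcal S^{\mathrm D}$. By Lemma 2.1 it suffices to show that $n\le x_n^2/4-c_{\mathrm D}x_n$ for all $n$. Proposition 2.3 covers $x_n\ge11$. There are 26 zeros below $11$. Their values [Ol], rounded down, are:

| $k$ | $j_{\nu,k}$ for $\nu=0,\frac12,1,\frac32,\dots$ |
|---|---|
| 1 | 2.40, $\pi$, 3.83, 4.49, 5.13, 5.76, 6.38, 6.98, 7.58, 8.18, 8.77, 9.35, 9.93, 10.51 |
| 2 | 5.52, 6.28, 7.01, 7.72, 8.41, 9.09, 9.76, 10.41 |
| 3 | 8.65, 9.42, 10.17, 10.90 |

For $n\le26$, $n\ne2$, the table gives $x_n>2\sqrt n+0.32>2c_{\mathrm D}+2\sqrt{n+c_{\mathrm D}^2}$, which is the required bound. For $x_2=\pi$ there is equality.

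Finally, for the centred pole with $\alpha=\frac12$ we have $\lambda_1^{\mathrm D}=\lambda_2^{\mathrm D}=\pi^2$. The inequality of the theorem is then an equality at $\lambda=\pi$. ∎

## §3. Proof of Theorem 1.2

**Proposition 3.1.** *We have $\mathcal S^{\mathrm N}(\lambda)>\lambda^2/4+c_{\mathrm N}\lambda$ for all $\lambda\ge12$.*

*Proof.* This time write $T=\ell+\tau$ with $\ell\in\mathbb Z$ and $-\frac34\le\tau<\frac14$, and put $\kappa=\bigl(1-2X(\ell-\frac34)\bigr)_+$. By Lemma 2.2,
$$
\mathcal S^{\mathrm N}(\lambda)\ge\sum_{k=1}^\ell\lfloor2X(k-\tfrac34)\rfloor\ge\kappa-\ell+2\int_0^T\lfloor y+\tfrac34\rfloor w\,\mathrm dy.
$$
Arguing as for (2.5), now with $\ell+4P(-T)=T+2\tau^2$, we obtain
$$
\mathcal S^{\mathrm N}(\lambda)\ge\frac{\lambda^2}4+\Bigl(\frac12-\frac1\pi\Bigr)\lambda+\kappa-2\tau^2-2\int_0^TP(-y)|w'|\,\mathrm dy.\tag{3.1}
$$

We claim that $\kappa-2\tau^2>-0.53$. Put $t=\tau+\frac34$. If $t\ge0.24$, then $2\tau^2\le0.5202$. If $t<0.24$, then $y/T>0.93$ on $[T-t,T]$, so $s>\frac32$ and $w<2.1$ there by (2.2). Hence $X(\ell-\frac34)\le2.1t$, and
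$$
\kappa-2\tau^2\ge-\tfrac18-1.2t-2t^2>-0.53 .
$$

Next we estimate the integral. By (2.3),
$$
2\int_0^{1/2}P(-y)|w'|\,\mathrm dy\le\frac59\lambda^{1/3}\Bigl(\frac94\,4^{1/3}-\frac{99}{40}\,2^{1/3}\Bigr)<0.252\,\lambda^{1/3}.
$$
The function $y\mapsto\int_{1/2}^yP(-z)\,\mathrm dz$ is non-positive on $[\frac12,\frac54]$, is at most $\frac1{96}$ on $[\frac54,\frac32]$, and grows by $\frac1{96}$ over each period. It is therefore at most $\frac1{72}(y-\frac12)$. Since $|w'|$ decreases,
$$
2\int_{1/2}^TP(-y)|w'|\,\mathrm dy\le\frac{w(\frac12)-2}{36}<0.053\,\lambda^{1/3}-\frac1{18}.
$$
Substituting these bounds into (3.1) yields
$$
\mathcal S^{\mathrm N}(\lambda)-\frac{\lambda^2}4-c_{\mathrm N}\lambda>0.098\,\lambda-0.305\,\lambda^{1/3}-0.475,
$$
and the right-hand side is positive for $\lambda\ge12$. ∎

*Proof of Theorem 1.2.* Let $x'_1\le x'_2\le\dots$ be the zeros counted by $\mathcal S^{\mathrm N}$. The first 37 of them [Ol], rounded up, are:

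| $k$ | $j'_{\nu,k}$ for $\nu=\frac12,1,\frac32,\dots$ |
|---|---|
| 1 | 1.17, 1.85, 2.47, 3.06, 3.64, 4.21, 4.77, 5.32, 5.87, 6.42, 6.96, 7.51, 8.05, 8.58, 9.12, 9.65, 10.19, 10.72, 11.25 |
| 2 | 4.61, 5.34, 6.03, 6.71, 7.37, 8.02, 8.66, 9.29, 9.91, 10.52, 11.13 |
| 3 | 7.79, 8.54, 9.27, 9.97, 10.67, 11.35 |
| 4 | 10.95 |

We show that
$$
\tfrac14(x'_{n+1})^2+c_{\mathrm N}x'_{n+1}\le n\qquad\text{for all }n\in\mathbb N.\tag{3.2}
$$
For $n=1$ this is an equality, as $x_2'=j'_{1,1}$. For $2\le n\le36$ the table gives $x'_{n+1}<2\sqrt n-0.17<2\sqrt n-2c_{\mathrm N}$, which implies (3.2). If $n\ge37$ and $x'_{n+1}\le12$, use $c_{\mathrm N}<\frac1{12}$. If $x'_{n+1}>12$, let $\lambda\uparrow x'_{n+1}$ in Proposition 3.1.

By Lemma 2.1, $\lambda_{n+1}^{\mathrm N}\le(x'_{n+1})^2<4n$. Moreover, if $\mathcal N_{\mathbb D}^{\mathrm N}(\lambda;p,\alpha)=n\ge1$, then $\lambda<x'_{n+1}$, and (3.2) gives the counting inequality. Taking $\alpha=0$ and $\lambda\uparrow j'_{1,1}$ shows that $c_{\mathrm N}$ is optimal. ∎

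## §4. Proof of Theorem 1.3

Identify $\mathbb R^2$ with $\mathbb C$, place the pole at the origin, and write $r=|z|$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. The *index* of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite. Inner products are linear in the first argument, and $C$ denotes absolute constants.

The first ingredient is a counting bound attached to a holomorphic curve. The idea of controlling eigenvalues by a unitary transport along the boundary, whose total phase is an area integral, is due to Tang and Wang [TW1]. We combine it with a boundary condition of Atiyah–Patodi–Singer type.

**Proposition 4.1.** *Let $K\ge1$, and let $f$ be an entire function with values in a Hilbert space, such that $f,f',\dots,f^{(K+1)}$ are linearly independent at every point. Let $h_n(z)$ be the squared distance from $f^{(n)}(z)$ to the span of $f(z),\dots,f^{(n-1)}(z)$. If $\Omega$ is bounded and simply connected, then the form*
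$$
\int_\Omega\bigl(h_K|\bar\partial v|^2-h_{K+1}|v|^2\bigr),\qquad v\in C_c^\infty(\Omega),\tag{4.1}
$$
*has index at most $\frac1\pi\int_\Omega h_K/h_{K-1}$.*

*Proof.* By exhaustion, we may assume that $\Omega$ is the image of $\mathbb D$ under a map that is conformal in a neighbourhood of $\overline{\mathbb D}$. This parametrises $\partial\Omega$ by $\theta\in\mathbb R/2\pi\mathbb Z$. For a vector function $\Phi$ smooth on $\overline\Omega$, Stokes' formula gives
$$
b(\Phi):=\int_\Omega\bigl(\|\bar\partial\Phi\|^2-\|\partial\Phi\|^2\bigr)=\frac12\int_0^{2\pi}\langle\mathrm i\,\partial_\theta\Phi,\Phi\rangle\,\mathrm d\theta.
$$

Let $E_z$ be the span of $f(z),\dots,f^{(K-1)}(z)$. Parallel transport in $E$ around $\partial\Omega$ is unitary. Diagonalising it, we find a smooth periodic orthonormal frame $e_1,\dots,e_K$ of $E$ along $\partial\Omega$, such that the projection of $\partial_\theta e_j$ onto $E$ equals $\mathrm i\delta_je_j$ with a constant $\delta_j\in[0,1)$.

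If $\Phi=\sum_jc_je_j$ on $\partial\Omega$, then, in terms of Fourier coefficients,
$$
b(\Phi)=-\pi\sum_{j=1}^K\sum_{m\in\mathbb Z}(m+\delta_j)|\hat c_j(m)|^2 .
$$
Call such a $\Phi$ *admissible* if $\Pi c=0$, where $\Pi$ is the projection onto the modes $m\ge0$. For admissible $\Phi$ we have $b(\Phi)\ge0$, with equality only if $c=0$.

A section $\sum_{n<K}\xi_nf^{(n)}$ has boundary coordinates $c=g\xi$, where $g(\theta)$ is a smooth invertible $K\times K$ matrix. The Toeplitz operator $T_g=\Pi g$ on the $\mathbb C^K$-valued Hardy space is Fredholm, with Fredholm index $-\operatorname{wind}\det g$; see [BS]. If $T_g\xi$ is smooth, then so is $\xi$, since $(1-\Pi)g\xi$ is always smooth. An element of $\ker T_g$ thus defines an admissible holomorphic $\Phi$. For such a $\Phi$ we also have $b(\Phi)\le0$, so it vanishes. Hence the range of $T_g$ has codimension $\operatorname{wind}\det g$.

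To compute this number, put $F=f\wedge\dots\wedge f^{(K-1)}$. On the boundary, $F=(\det g)\,e_1\wedge\dots\wedge e_K$. Therefore
$$
2\pi\mathrm i\Bigl(\operatorname{wind}\det g+\sum_j\delta_j\Bigr)=\int_0^{2\pi}\frac{\langle\partial_\theta F,F\rangle}{\|F\|^2}\,\mathrm d\theta=2\mathrm i\int_\Omega\partial\bar\partial\log\|F\|^2 .
$$
The last integrand is the squared norm of the part of $F'$ orthogonal to $F$, divided by $\|F\|^2$. This equals $h_K/h_{K-1}$ (Plücker's formula). Thus $\operatorname{wind}\det g\le\frac1\pi\int_\Omega h_K/h_{K-1}$.

Now choose smooth functions $a_n$ such that $f^{(K)}+\sum_{n<K}a_nf^{(n)}$ is orthogonal to $E$. Given $v\in C_c^\infty(\Omega)$, solve $\bar\partial\xi_n=a_n\bar\partial v$ by the Cauchy transform, and set
$$
\Phi=vf^{(K)}+\sum_{n<K}\xi_nf^{(n)}.
$$
Then $\|\bar\partial\Phi\|^2=h_K|\bar\partial v|^2$. Also, $\partial\Phi-vf^{(K+1)}$ lies in the span of $f,\dots,f^{(K)}$, so $\|\partial\Phi\|^2\ge h_{K+1}|v|^2$. Hence (4.1) is at least $b(\Phi)$.

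We are free to add holomorphic functions to the $\xi_n$. This makes $\Phi$ admissible whenever $\Pi(g\xi)$ lies in the range of $T_g$. The form (4.1) is therefore non-negative on a subspace of codimension at most $\operatorname{wind}\det g$. ∎

For $r>0$, the sequences $\mathbf j_l=(J_{m-l}(r))_{m\in\mathbb Z}$, $l\in\mathbb Z$, form an orthonormal basis of $\ell^2(\mathbb Z)$. From now on $\langle\cdot,\cdot\rangle$ denotes the unweighted inner product. Let $\sigma$ be a weight on $\mathbb Z$ of polynomial growth with $\inf\sigma>0$. Put $\|x\|_\sigma^2=\sum_m\sigma(m)|x(m)|^2$, and define
$$
d_n(r):=\inf\bigl\{\|\mathbf j_n-x\|_\sigma^2:\ x\in\operatorname{span}\{\mathbf j_l:l<n\}\bigr\}\ \ge\ \inf\sigma .
$$

**Lemma 4.2.** *If $\Omega$ is bounded and simply connected, then the form*
$$
q(v):=\int_\Omega\bigl(4d_0|\bar\partial v|^2-d_1|v|^2\bigr),\qquad v\in H_0^1(\Omega),
$$
*has index at most $\frac1{4\pi}\int_\Omega d_0/d_{-1}$.*

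*Proof.* Let $\mathbf g_n(z)\in\ell^2(\mathbb Z,\sigma)$ be the sequence of Laurent coefficients of $t\mapsto t^n\mathrm e^{zt/2}$, so that $\mathbf g_n'=\frac12\mathbf g_{n+1}$. Apply Proposition 4.1 to $f=\mathbf g_{-K}$. Then $h_{K+n}=4^{-K-n}d_n^K$, where $d_n^K$ is the squared distance from $\mathbf g_n$ to the span of $\mathbf g_{-K},\dots,\mathbf g_{n-1}$. This proves the claim with $d_n^K$ in place of $d_n$.

Rotations of $z$ act by diagonal unitary operators, so $d_n^K$ depends only on $r$. For $z=r$, the generating function of $\mathbf j_n$ is $t^n\mathrm e^{r(t-1/t)/2}$. Hence
$$
\mathbf j_n=\sum_{s\ge0}\frac{(-r/2)^s}{s!}\,\mathbf g_{n-s},\qquad \mathbf g_n=\sum_{s\ge0}\frac{(r/2)^s}{s!}\,\mathbf j_{n-s},
$$
with convergence in $\|\cdot\|_\sigma$. It follows that $d_n^K\downarrow d_n$ as $K\to\infty$, and $\inf\sigma\le d_n^K\le\|\mathbf g_n\|_\sigma^2$. By dominated convergence, a finite-dimensional subspace on which $q$ is negative definite has the same property for the approximating forms once $K$ is large, and the integrals bounding its dimension converge. ∎

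The second ingredient is a weight for which $d_n(r)$ is very close to $(r/2)^{2\alpha}$. Fix an integer $M\ge2$, and put
$$
L=4M^2+\tfrac12,\qquad\zeta=\frac{\mathrm iM^2}{\nu+\mathrm iM^2},\qquad\Lambda(\nu)=\log(\nu+\mathrm iM^2)-\sum_{j=1}^M\frac{\zeta^j}j .
$$
Logarithms and the power $\nu^a$ are taken with argument in $(-\frac\pi2,\frac{3\pi}2)$. The function $\Lambda$ is holomorphic for $\operatorname{Im}\nu\ge-M$. There $|\zeta|^j\le4$ for $j\le M$, while $|\zeta|\le1$ on the real axis and $|\zeta|\le\frac13$ for $|\nu|\ge L$. Since $\nu=(\nu+\mathrm iM^2)(1-\zeta)$, we have in this half-plane
$$
|\Lambda(\nu)-\log(\nu+\mathrm iM^2)|\le4(1+\log M),\qquad|\Lambda(\nu)-\log\nu|\le3^{-M}\quad\text{if }|\nu|\ge L.\tag{4.2}
$$

For $m\in\mathbb Z$, let $\Lambda_m=\Lambda(m)$ if $|m|<L$, and $\Lambda_m=\log m$ if $|m|>L$. Our weight is
$$
\sigma(m):=\mathrm e^{2\alpha\operatorname{Re}\Lambda_m},\qquad\alpha\in[0,\tfrac12].
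$$
Directly from the definitions,
$$
\Lambda_{-m}=\overline{\Lambda_m}+\mathrm i\pi,\qquad\frac1{CM}\le\frac{\sigma(m)}{(m^2+M^4)^\alpha}\le CM.\tag{4.3}
$$

**Proposition 4.3.** *There is an absolute constant $C_0$ such that, for $n\in\{-1,0,1\}$, $r\ge L^2$ and $M\ge C_0$,*
$$
\bigl|(r/2)^{-2\alpha}d_n(r)-1\bigr|\le C_02^{-M}.
$$

The proof rests on two lemmas.

**Lemma 4.4.** *Let $r\ge L^2$ and $\mu=x+\mathrm iy$, and suppose that $|\mu|\le L+2$ or $|x|\le2$. Then*
$$
|H^{(1)}_\mu(r)|\le Cr^{-1/2}(1+|y|)^2\mathrm e^{\pi y/2},\qquad|J_\mu(r)|\le Cr^{-1/2}(1+|y|)^2\mathrm e^{\pi|y|/2}.
$$

*Proof.* The functions $u=\sqrt r\,H_\mu^{(1,2)}(r)$ satisfy $u''+\omega^2u=Vu$, where $\omega^2=1+y^2/r^2$ and $V=(x^2-\frac14+2\mathrm ixy)/r^2$. Since $\omega^{-2}$ increases with $r$, the energy $\mathcal E=|u|^2+\omega^{-2}|u'|^2$ obeys $\mathcal E'\ge-|V|\omega^{-1}\mathcal E$. Hankel's asymptotics give $\mathcal E(\infty)=\frac4\pi\mathrm e^{\pm\pi y}$. Integrating from $r$ to $\infty$, we find
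$$
|u(r)|^2\le\frac4\pi\exp\Bigl(\pm\pi y+\frac{x^2+1}r+2|x|\operatorname{arsinh}\frac{|y|}r\Bigr).
$$
Both bounds follow, the second from $2J_\mu=H_\mu^{(1)}+H_\mu^{(2)}$. ∎

For $|a|\le\frac12$ and $n\in\{-1,0,1\}$, define the test sequence
$$
\psi_{a,n}(m):=\operatorname{Re}\bigl(\mathrm e^{a\Lambda_m}H^{(1)}_{m-n+a}(r)\bigr).
$$
The identity $H^{(1)}_{-\mu}=\mathrm e^{\mathrm i\pi\mu}H^{(1)}_\mu$ shows that $\psi_{a,n}(m)=\pm|m|^aJ_{|m-n+a|}(r)$ for $|m|>L$. So $\psi_{a,n}$ decreases rapidly. The same is then true of its coefficients in the basis $\mathbf j_l$, and its expansion converges in every polynomially weighted norm.

**Lemma 4.5.** *Let $r\ge L^2$, $c_l=\langle\psi_{a,n},\mathbf j_l\rangle$ and $\varepsilon_{a,n}=\sum_{l>n}c_l\mathbf j_l$. Then*
$$
|(r/2)^{-a}c_n-1|\le C\mathrm e^{-M},\qquad\sum_m(1+m^2)|\varepsilon_{a,n}(m)|^2\le C\mathrm e^{-2M}.
$$

*Proof.* We omit the argument $r$ of Bessel functions, and write $\mu=\nu-n+a$ and $y=\operatorname{Im}\nu$. For $l\ge n$ put
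$$
\Xi_l(\nu)=\frac{(-1)^lH^{(1)}_\mu J_{l-\nu}}{2\mathrm i\sin\pi\nu}.
$$
Its only poles are at the integers, and $2\pi\mathrm i\operatorname{Res}_{\nu=m}\Xi_l=H^{(1)}_{m-n+a}J_{m-l}$. Let $D_0=\{|\nu|<L,\ y>-M\}$, and let $D_1$ be the annulus $L<|\nu|<R$ cut along the negative imaginary axis. By the residue theorem,
$$
\sum_{|m|<R}\psi_{a,n}(m)J_{m-l}=\operatorname{Re}\Bigl(\oint_{\partial D_0}\mathrm e^{a\Lambda}\,\Xi_l\,\mathrm d\nu+\oint_{\partial D_1}\nu^a\,\Xi_l\,\mathrm d\nu\Bigr).\tag{4.4}
$$

*Step 1: the outer circle.* Fix $r$ and $l$. Let $R\to\infty$ with a fixed fractional part, chosen so that $R$ and $R\pm a$ are not integers. For $\beta=\pm\mu$ and $\beta=l-\nu$, the power series gives
$$
J_\beta=\frac{(r/2)^\beta}{\Gamma(\beta+1)}\bigl(1+O(R^{-1})\bigr)\qquad\text{uniformly on }|\nu|=R.
$$
By reflection in the real axis, the contribution of this circle to (4.4) is
$$
\int_{|\nu|=R}\frac{(-1)^lB(\nu)J_{l-\nu}}{2\mathrm i\sin\pi\nu}\,\mathrm d\nu .
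$$
Here $B=\nu^aJ_\mu$ on the right half of the circle. On the left half,
$$
B=\frac{(-\nu)^a}2\bigl(\mathrm e^{\mathrm i\pi a}H_\mu^{(1)}+\mathrm e^{-\mathrm i\pi a}H_\mu^{(2)}\bigr)=(-\nu)^a\,\frac{(-1)^n\sin(\pi\nu)J_\mu+\sin(\pi a)J_{-\mu}}{\sin\pi\mu}.
$$
By Stirling's formula, the part of the integrand containing $J_{-\mu}$ is bounded by a fixed power of $R$ times $(\mathrm er/2R)^{2|\operatorname{Re}\nu|}\mathrm e^{-\pi|y|}$. Its integral therefore tends to zero. By Euler's reflection formula, the rest of the integrand is $\frac{1+O(1/R)}{2\pi\mathrm i}(r/2)^{a+l-n}$ times
$$
\nu^a\frac{\Gamma(\nu-l)}{\Gamma(\mu+1)}\quad\text{on the right},\qquad(-1)^{l+n+1}(-\nu)^a\frac{\Gamma(-\mu)}{\Gamma(l+1-\nu)}\quad\text{on the left}.
$$
Both expressions equal $\nu^{n-l-1}(1+O(R^{-1}))$. So the contribution of the outer circle tends to $(r/2)^a$ if $l=n$, and to $0$ if $l>n$.

*Step 2: the remaining contour.* We now have
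$$
c_l=(r/2)^a\delta_{ln}+\operatorname{Re}\int_{\mathcal C}\rho\,\Xi_l\,\mathrm d\nu\qquad(l\ge n),\tag{4.5}
$$
where $\mathcal C$ and $\rho$ do not depend on $l$. The contour $\mathcal C$ consists of:

- the arc $|\nu|=L$, $y\ge-M$, on which $\rho=\mathrm e^{a\Lambda}-\nu^a$;
- the chord $y=-M$, $|\nu|\le L$, on which $\rho=\mathrm e^{a\Lambda}$;
- the rest of the circle $|\nu|=L$ and both banks of the ray from $-\mathrm iL$ to $-\mathrm i\infty$, on which $\rho=\nu^a$.

On $\mathcal C$ we have $\operatorname{dist}(\nu,\mathbb Z)\ge\frac12$, so $|\sin\pi\nu|\ge\mathrm e^{\pi|y|}/C$. By Lemma 4.4 and (4.2), for $s\in\{n,n+1\}$,
$$
\int_{\mathcal C}(1+|\nu|)|\rho\,\Xi_s|\,|\mathrm d\nu|\le\frac Cr\int_{\mathcal C}(1+|\nu|)^5|\rho|\,\mathrm e^{\pi(y-|y|)/2}\,|\mathrm d\nu|\le\frac{CM^C}r\bigl(3^{-M}+\mathrm e^{-\pi M}\bigr)\le\frac{C\mathrm e^{-M}}r.\tag{4.6}
$$
Since $a\ge-\frac12$, this proves the first claim.

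*Step 3: the sum over $l>n$.* Multiply (4.5) by $J_{m-l}$ and sum over $l>n$. On the ray, Poisson's integral gives $|J_{l-\nu}|\le\mathrm e^{r/2}\sqrt{\cosh\pi y}$ for all $l\ge0$. This justifies both the convergence of (4.5) and summation under the integral sign. The three-term recurrence makes the sum telescope to the discrete Bessel kernel:
$$
\sum_{l>n}(-1)^lJ_{l-\nu}J_{m-l}=(-1)^m\,\frac r2\,\frac{J_{n-\nu}J_{n+1-m}-J_{n+1-\nu}J_{n-m}}{m-\nu}.
$$
On $\mathcal C$ we have $1+|m|\le C(1+|\nu|)|m-\nu|$. Also, $\sum_mJ_m^2=1$. The second claim now follows from Minkowski's inequality and (4.6). ∎

*Proof of Proposition 4.3.* Define $(Ux)(m)=(-1)^{m-n}x(-m)$, so that $U\mathbf j_l=(-1)^{n+l}\mathbf j_{-l}$. Put $\psi=\psi_{-\alpha,n}$ and $\phi=U\psi_{\alpha,-n}$. By (4.3) and the reflection identity for $H^{(1)}$,
$$
\phi(m)=\operatorname{Re}\bigl(\mathrm e^{\alpha\overline{\Lambda_m}}H^{(1)}_{m-n-\alpha}\bigr)=\sigma(m)\psi(m).
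$$

Let $\varepsilon=\varepsilon_{-\alpha,n}$ and $\varepsilon'=U\varepsilon_{\alpha,-n}$. The expansion of $\psi-\varepsilon$ involves only the $\mathbf j_l$ with $l\le n$, and that of $\phi-\varepsilon'$ only those with $l\ge n$. By Lemma 4.5, the respective coefficients of $\mathbf j_n$ are
$$
c=(r/2)^{-\alpha}\bigl(1+O(2^{-M})\bigr),\qquad c'=(r/2)^{\alpha}\bigl(1+O(2^{-M})\bigr).
$$
By the same lemma and (4.3), $\|\varepsilon\|_\sigma+\|\varepsilon'\|_{1/\sigma}=O(2^{-M})$. All implied constants here are absolute.

Set $Z=\|\psi\|_\sigma=\|\phi\|_{1/\sigma}$. Parseval's identity gives
$$
Z^2=\langle\psi,\phi\rangle=cc'+\langle\varepsilon,\phi\rangle+\langle\psi,\varepsilon'\rangle=1+O(2^{-M})(1+Z),
$$
so $Z=1+O(2^{-M})$. The vector $(\psi-\varepsilon)/c$ is a limit of competitors in the definition of $d_n$. On the other hand, every competitor has inner product $c'$ with $\phi-\varepsilon'$. Hence
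$$
\frac{c'^2}{\|\phi-\varepsilon'\|^2_{1/\sigma}}\le d_n\le\frac{\|\psi-\varepsilon\|_\sigma^2}{c^2},
$$
and both bounds equal $(r/2)^{2\alpha}(1+O(2^{-M}))$. ∎

*Proof of Theorem 1.3.* We may assume $C_0\ge8$. Put $\eta=C_02^{-M}$, where $M\ge C_0$ is the least integer with $\eta\le\frac18$ and $2^M\ge2+W$. Then $M\le C\log(2+W)$ and $\eta W\le C_0$. The statement is scale invariant, so we may also assume $\lambda^2=1-4\eta$. Write
$$
Q_E(u)=\int\bigl(|(\nabla-\mathrm i\alpha\mathbf A_0)u|^2-E|u|^2\bigr).
$$
Then $\mathcal N_\Omega^{\mathrm D}(\lambda;0,\alpha)$ is at most the index of $Q_{1-3\eta}$ on $C_c^\infty(\Omega\setminus\{0\})$.

To separate off the pole, let
$$
\vartheta(r)=\min\bigl\{\tfrac\pi2,\ 2(\mathrm e^{L^2-r}-\mathrm e^{-M})_+\bigr\}.
$$
This function equals $\frac\pi2$ for $r\le L^2$ and vanishes for $r\ge L^2+M$. It satisfies $|\vartheta'|^2\le(\vartheta+2\mathrm e^{-M})^2\le5\sin^2\vartheta+\eta$. The IMS localisation formula therefore gives
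$$
Q_{1-3\eta}(u)\ge Q_6(u\sin\vartheta)+Q_{1-2\eta}(u\cos\vartheta).
$$
The index of a sum is at most the sum of the indices. By Theorem 1.1, the first term has index at most $\frac32(L^2+M)^2\le CM^8$.

In the second term write $u\cos\vartheta=r^\alpha\bar v$. Then $v\in H_0^1(\Omega)$ is supported in $\{r\ge L^2\}$. The magnetic field vanishes there, so integration by parts gives
$$
\int|(\nabla-\mathrm i\alpha\mathbf A_0)(r^\alpha\bar v)|^2=4\int\Bigl|\Bigl(\partial-\frac\alpha{2z}\Bigr)(r^\alpha\bar v)\Bigr|^2=4\int r^{2\alpha}|\bar\partial v|^2 .
$$
Since $(1-2\eta)(1+\eta)\le1-\eta$, Proposition 4.3 implies
$$
Q_{1-2\eta}(u\cos\vartheta)\ge\frac{4^\alpha}{1+\eta}\,q(v).
$$
By Lemma 4.2, the second term has index at most $\frac1{4\pi}\int_\Omega d_0/d_{-1}$.

For $r\ge L^2$ we have $d_0/d_{-1}\le\frac{1+\eta}{1-\eta}$. For $r\le L^2$ we use (4.3), Jensen's inequality and $\sum_mm^2J_m(r)^2=r^2/2$ to get
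$$
\frac{d_0}{d_{-1}}\le\frac{\|\mathbf j_0\|_\sigma^2}{\inf\sigma}\le CM^2\Bigl(1+\frac{r^2}{M^4}\Bigr)^\alpha\le CM^4 .
$$
The disk $r\le L^2$ has area at most $CM^8$. Altogether,
$$
\mathcal N_\Omega^{\mathrm D}(\lambda;0,\alpha)\le\frac{1+\eta}{1-\eta}\cdot\frac W{1-4\eta}+CM^{12}\le W+C\log^{12}(2+W).
$$
The eigenvalue bound follows by taking $\lambda^2=\lambda_n^{\mathrm D}$ and considering the cases $W\ge n$ and $W<n$ separately. ∎
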